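\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nH}{\mathbb{H}}
\newcommand{\nV}{\mathbb{V}}
\newcommand{\nR}{\mathbb{R}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
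\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\wn}[1]{\|#1\|_{*}}

\begin{document}
\title[A two-layer model with viscosity of any order]{Long-time behavior of the two-layer baroclinic quasi-geostrophic model with viscosity of any positive order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two-layer quasi-geostrophic model driven by a uniform vertical shear on a periodic square of side $L$, with dissipation $\nu(-\Delta)^m\psi_i$. For solutions that are odd in the meridional variable, Farhat, Panetta, Titi and Ziane obtained a finite-dimensional global attractor and an inertial manifold when $m>5/2$. We obtain the attractor for every $m>1$, which includes the Navier--Stokes viscosity $m=2$, and the inertial manifold for every $m>9/4$. In the unstable regime, with positive drag and thermal damping, the $L^2$ radius of the attractor is of order exactly $L^2$ for $1<m\le5/2$, and its dimension lies between $cL^2$ and $C_\varepsilon L^{8/3+\varepsilon}$ for $m\geq2$. For the usual hyperviscosity $m=3$ the upper bounds are $CL^{21/10}$ and $C_\varepsilon L^{71/30+\varepsilon}$. We also observe that there is no absorbing ball in this regime if the symmetry is dropped.
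\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the large-time dynamics of the two-layer model of baroclinic turbulence, in the doubly periodic form used by Haidvogel and Held \cite{HH} and by Panetta \cite{Pa}. In non-dimensional variables, the deviation from a uniform vertical shear satisfies
\begin{subequations}\label{model}
\begin{align}
&\partial_tq_1+J(\psi_1,q_1)=-\partial_xq_1-(\beta+\tfrac12)\partial_x\psi_1+\kappa_T\hat\psi+\nu A^m\psi_1,\label{model1}\\
&\partial_tq_2+J(\psi_2,q_2)=-(\beta-\tfrac12)\partial_x\psi_2+\kappa_MA\psi_2-\kappa_T\hat\psi+\nu A^m\psi_2,\\
&q_1=-A\psi_1-\hat\psi,\qquad q_2=-A\psi_2+\hat\psi,\qquad\hat\psi=\tfrac12(\psi_1-\psi_2).
\end{align}
\end{subequations}
Here $A=-\Delta$ and $J(f,g)=f_xg_y-f_yg_x$. The unknowns have mean zero and are periodic on $\Omega=[-\frac L2,\frac L2]^2$, with $L\ge1$. We assume throughout that
\[
\beta\in\nR,\qquad\kappa_T,\kappa_M\ge0,\qquad\nu>0,\qquad\theta:=m-1>0 .
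\]
To leading order the viscosity acts on the potential vorticities as $-\nu A^\theta q_i$. Thus $m>1$ is the whole range in which it is smoothing. Ordinary viscosity is $m=2$, and the computations of \cite{Pa} use $m=3$.

Global well-posedness was studied by Onica and Panetta \cite{OP}. It is harder to bound the solutions uniformly in time, since the shear supplies energy at a rate that is quadratic in the solution. Farhat, Panetta, Titi and Ziane \cite{FPTZ} did this for solutions that are odd in $y$, by adapting the argument of Nicolaenko, Scheurer and Temam \cite{NST} for the Kuramoto--Sivashinsky equation. For $m>5/2$ they obtained a finite-dimensional global attractor and an inertial manifold. To our knowledge these are the best results available for \eqref{model}. Their background profile has about $L^{(2m-2)/(m-5/2)}$ Fourier modes, so their exponents diverge as $m\downarrow5/2$. Following their constants for $m=3$, one finds bounds larger than $L^{17}$ for both the radius and the dimension of the attractor.

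We work in the same class of odd solutions. Put
\begin{equation}\label{exponents}
r_m=\max\Big\{2,\ \frac52-\frac2{2m-1}\Big\},\qquad d_m=2+\frac{r_m-1}{\min\{\frac32(m-1),\,m\}},
\end{equation}
and let $\sigma_*$ be the supremum of the linear growth rates (see section 2). We prove the following.
\begin{enumerate}
\item For every $m>1$ there is a global attractor $\cA$ of finite fractal dimension (Theorems \ref{th:att} and \ref{th:dim}).
\item If $\kappa_T,\kappa_M>0$, $\sigma_*>0$ and $L$ is large, then
\begin{align*}
cL^2&\le\max_{q\in\cA}\|q\|_{L^2}\le CL^{r_m}&&(m>1),\\
cL^2&\le\dim_H\cA\le\dim_F\cA\le C_\varepsilon L^{d_m+\varepsilon}&&(m\ge2),
\end{align*}
with constants independent of $L$ (Theorems \ref{th:att}, \ref{th:dim} and \ref{th:low}). Since $r_m=2$ for $m\le5/2$, the first estimate is sharp in that range. We have $r_3=21/10$, $d_3=71/30$, and $d_m\le d_2=8/3$ for $m\ge2$.
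\item For every $m>9/4$ there is an inertial manifold (Theorem \ref{th:im}).
\end{enumerate}
We do not close the gap between the exponents $2$ and $r_m$ for $m>5/2$, or the gap in the dimension estimate. Some restriction on the data is unavoidable. Without the symmetry there are unbounded solutions as soon as the shear is linearly unstable (Proposition \ref{pr:wave}), so the boundedness conjecture discussed in \cite{FPTZ} cannot hold for all periodic data.

The absorbing ball comes from a background profile, as in \cite{NST,DC,FPTZ}. In \cite{FPTZ} the profile is inserted in the energy. We insert it in the potential enstrophy, which is in the spirit of Shepherd's saturation bounds \cite{Sh}. Energy and potential enstrophy have the same production term, but the dissipation of the latter controls one more derivative. The remaining error is concentrated near $y=0$, where the meridional velocity vanishes, and Lemma \ref{le:wall} controls it for every $\theta>0$. The lower bound on the radius comes from unstable waves that vary slowly in $y$. We show that they follow the linear dynamics until their amplitude is of order $L$.

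For the two-dimensional hyperviscous Navier--Stokes equations with dissipation $A^\theta$, inertial manifolds were obtained by Gal and Guo \cite{GG} for $\theta\ge3/2$ and by Guo \cite{Guo} for $\theta>17/12$. The latter would correspond to $m>29/12$ here. (The preprint \cite{LS} announces the case $\theta=1$, but the later paper \cite{Guo} lists that case as open.) Guo's proof uses the spatial averaging method of Mallet-Paret and Sell \cite{MS} and annuli in which lattice points are sparse. We replace sparseness by a lower bound on the \emph{product} of the distances of two eigenvalues from the spectral cut. This reaches $\theta>5/4$, also for the hyperviscous Navier--Stokes equations with a smooth force (Remark \ref{re:ns}).

Section 2 treats the linearized system, section 3 fixes the notation, and section 4 contains the a priori estimates. The attractor is constructed in section 5. Upper bounds on its dimension are in section 6, lower bounds on its size and dimension in section 7, and the inertial manifold in section 8. Section 9 is an appendix with three lemmas that do not involve the dynamics.

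\section{The linear problem}
Let
\[
\Pi=\frac12\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\quad\sP_1=\operatorname{diag}(1,0),\quad\sP_2=\operatorname{diag}(0,1),\quad\sB=\operatorname{diag}(\beta+\tfrac12,\beta-\tfrac12).
\]
The matrix $\Pi$ is an orthogonal projection. For $\bk=(k_1,k_2)\in\nR^2\setminus\{0\}$ put
\[
\sH(\bk)=|\bk|^2+\Pi,\qquad\sS(\bk)=\nu|\bk|^{2m}+\kappa_T\Pi+\kappa_M|\bk|^2\sP_2 .
\]
The coefficients of $e^{i\bk\cdot\bx}$ in $q=(q_1,q_2)$ and $\psi=(\psi_1,\psi_2)$ are related by $q_\bk=-\sH\psi_\bk$, and
\begin{equation}\label{Hinv}
\sH^{-1}=|\bk|^{-2}(I-\Pi)+(1+|\bk|^2)^{-1}\Pi .
\end{equation}
The linearization of \eqref{model} about zero reads
\[
\frac d{dt}\psi_\bk=\sN(\bk)\psi_\bk,\qquad\sN=-\sH^{-1}\big(\sS+ik_1(\sP_1\sH-\sB)\big).
\]
Let $\sigma(\bk)$ be the largest real part of an eigenvalue of $\sN(\bk)$, and let $\sigma_*=\sup_{\bk\ne0}\sigma(\bk)$. The function $\sigma$ is continuous, and $\sigma_*$ does not depend on $L$. Along the linear flow,
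\[
\frac12\frac d{dt}\psi_\bk^*\sH\psi_\bk\le|\bk|\,|\psi_\bk|\,|\Pi\psi_\bk|\le\frac12\psi_\bk^*\sH\psi_\bk ,
\]
so $\sigma_*\le\frac12$.

If $\nu=\kappa_T=\kappa_M=0$, the eigenvalues of $\sN(k,0)$ are $-ikc$, where
\[
k^2(k^2+1)c^2+\big((2k^2+1)\beta-k^2(k^2+1)\big)c+(\beta-\tfrac12)(\beta-k^2)=0 .
\]
The discriminant is $\beta^2-k^4(1-k^4)$. Taking $k^4=\frac12$ and using continuity, we recover the classical fact that $\sigma_*>0$ when $|\beta|<\frac12$ and $\nu,\kappa_T,\kappa_M$ are small.

We need two further properties of $\sN$. The first is a version of Squire's theorem.

\begin{lemma}\label{le:lin}
Assume $\sigma_*>0$.
\begin{enumerate}
\item[(i)] $\sigma_*=\sup_{k>0}\sigma(k,0)$.
\item[(ii)] For each $r>0$ there is $C_*$ such that $|e^{t\sN(\bk)}|\le C_*e^{5\sigma_*t/4}$ for all $t\ge0$ and all $\bk\neq0$ with $|\bk|\ge r$ or $k_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
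(i) Fix $|\bk|$. Then $\sN=\mathsf D+i\tau\mathsf C$, where $\tau=k_1$, the matrices $\mathsf C,\mathsf D$ are real, and $\mathsf D=-\sH^{-1}\sS$ has negative eigenvalues. Let $g(\tau)$ be the largest real part of an eigenvalue. This function is even and continuous, and $g(0)<0$.

Suppose $g(\tau)=s>0$, and let $s+i\omega$ be an eigenvalue. With $\mathsf D_s=\mathsf D-s$ we have
\[
\det\mathsf D_s+i\tau\delta-\tau^2\det\mathsf C-i\omega(\operatorname{tr}\mathsf D_s+i\tau\operatorname{tr}\mathsf C)-\omega^2=0,
\]
where $\delta$ is real and independent of $\tau,\omega$. The imaginary part gives $\omega=\tau\delta/\operatorname{tr}\mathsf D_s$. The real part then says that $\det\mathsf D_s>0$ equals $\tau^2$ times a number independent of $\tau$. So $g$ takes each positive value at most once on $(0,\infty)$. By the intermediate value theorem, $g$ does not decrease after it has become positive. Hence $\sigma(\bk)>0$ implies $\sigma(|\bk|,0)\ge\sigma(\bk)$.

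(ii) For large $|\bk|$, the Hermitian part of $\sH\sN\sH^{-1}$ is $-\nu|\bk|^{2m}\sH^{-1}+O(1)\le0$, and $|\sH||\sH^{-1}|\le2$. Thus $|e^{t\sN}|\le2$. On the rest of the set in question $\sN$ is bounded, because $|\bk|^2\sH^{-1}$ and $\sH^{-1}\Pi$ are bounded. There Schur's triangular form gives $|e^{t\sN}|\le(1+t|\sN|)e^{\sigma_*t}$.
\end{proof}

If $\sigma_*>0$ and $L$ is large, the open set $\{\sigma>0\}$ contains a point $\bk\in\frac{2\pi}L\nZ^2$. Let $\sN(\bk)\zeta=z\zeta$ with $\zeta\ne0$ and $\operatorname{Re}z>0$. Both components of $\psi=\operatorname{Re}(e^{zt+i\bk\cdot\bx}\zeta)$ depend on $\bx$ only through $\bk\cdot\bx$, so the Jacobians vanish and $\psi$ solves \eqref{model}. Exact plane waves of this kind are well known; see \cite{Ca} for the same phenomenon in convection. We record the consequence.

\begin{proposition}\label{pr:wave}
If $\sigma_*>0$ and $L$ is large, then \eqref{model} has exponentially growing smooth periodic solutions. Hence it has no bounded absorbing set in the space of all periodic data.
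\end{proposition}

\section{Function spaces and notation}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Thus $\|f\|^2=L^2\sum|f_\bk|^2$, where $\bk$ runs over $\frac{2\pi}L\nZ^2\setminus\{0\}$. We set $\|f\|_s=\|(1+A)^{s/2}f\|$ and $\langle\bk\rangle=(1+|\bk|^2)^{1/2}$. Let $\nV^s$ be the space of real periodic pairs $q=(q_1,q_2)$ that are odd in $y$ and satisfy $\|q\|_s<\infty$, and let $\nH=\nV^0$. System \eqref{model} preserves oddness. The phase space is
\[
X=\nH\quad\text{if }m\ge2,\qquad X=\nV^1\quad\text{if }1<m<2 .
\]

\begin{remark}\label{re:const}
The positive constants $c,C$ depend on $\beta,\kappa_T,\kappa_M,\nu,m$, but not on $L$. Constants $c_L,C_L$ may also depend on $L$. There is one exception: if $\kappa_T\kappa_M=0$, all constants in sections 4--6 may depend on $L$.
\end{remark}

Let $Rq=\psi=-(A+\Pi)^{-1}q$ and $\bJ(\psi,q)=(J(\psi_1,q_1),J(\psi_2,q_2))$. We write \eqref{model} as $\partial_tq+\bJ(Rq,q)=\cL q$. Since $A^m\psi=-A^\theta(q+\Pi\psi)$,
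\begin{equation}\label{K}
\cL=-\nu A^\theta-\sP_1\partial_x+\cK,\qquad\cK=(\kappa_T\Pi+\kappa_MA\sP_2-\sB\partial_x-\nu A^\theta\Pi)R .
\end{equation}
The operator $\cK$ is a Fourier multiplier of order $\max\{0,2\theta-2\}$. For $\theta\le1$ it is bounded on $L^p$, $1<p<\infty$, by Mikhlin's theorem. The same is true of $\nabla^2R$. We use without comment that $(J(f,g),h)$ is antisymmetric in its three arguments.

\section{Global existence of solutions}
Let $q$ be a smooth odd solution, and put
\[
E=\|\nabla\psi\|^2+2\|\hat\psi\|^2,\qquad F=(\partial_x\psi_1,\hat\psi)=-(\partial_x\psi_1,q_1)=(\partial_x\psi_2,q_2).
\]
Testing \eqref{model} with $-\psi$ and with $q$ gives
\begin{equation}\label{EZ}
\frac12\frac{dE}{dt}=F-D_E,\qquad\frac12\frac d{dt}\|q\|^2=(\cL q,q)=F-D_Z,
\end{equation}
where
\begin{align*}
D_E={}&\nu\|A^{m/2}\psi\|^2+\kappa_M\|\nabla\psi_2\|^2+2\kappa_T\|\hat\psi\|^2,\\
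D_Z={}&\nu\|A^{(m+1)/2}\psi\|^2+2\nu\|A^{m/2}\hat\psi\|^2+2\kappa_T\|\hat\psi\|_1^2+\kappa_M(A\psi_2,A\psi_2-\hat\psi).
\end{align*}
The last term of $D_Z$ is at least $-\frac14\kappa_M\|\hat\psi\|^2$, while $D_E\ge c\|\hat\psi\|^2$. Moreover $\nabla\psi_1=\nabla\psi_2+2\nabla\hat\psi$. We can therefore fix $a\ge1$, independent of $L$, so that
\begin{equation}\label{coercive}
D:=D_Z+aD_E\ge c\,\cN,\qquad\cN:=\|\nabla\psi\|_m^2+\|\hat\psi\|^2\ge c\big(\|q\|_\theta^2+E\big).
\end{equation}
If $\kappa_T\kappa_M=0$, this follows from the viscous terms and the Poincar\'e inequality, with $a$ and $c$ depending on $L$. For $G=\|q\|^2+aE$ and $\mu=1+a$ we obtain
\begin{equation}\label{G}
\frac12\frac{dG}{dt}+D=\mu F\le CG .
\end{equation}
This bounds $q$ in $L^\infty(0,T;\nH)\cap L^2(0,T;\nV^\theta)$.

For higher norms, set $p=2$ if $\theta\ge1$, and fix a finite $p>\max\{2,1/\theta\}$ if $\theta<1$. In the second case we use the inequality
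\[
\int_\Omega|f|^{p-2}fA^\theta f\ge\frac2p\big\|A^{\theta/2}|f|^{p/2}\big\|^2,
\]
valid for $p\ge2$ and $0\le\theta\le1$ \cite{Ju}. Together with \eqref{K} and the Sobolev embedding, it gives
\[
\frac d{dt}\|q\|_{L^p}^p+c_L\|q\|_{L^{p/(1-\theta)}}^p\le C_L\|q\|_{L^p}^p,
\]
where $\|q\|_{L^p}^p=\sum_i\|q_i\|_{L^p}^p$. Interpolating $L^p$ between $L^2$ and $L^{p/(1-\theta)}$, we find
\begin{equation}\label{Lp}
\frac d{dt}\|q\|_{L^p}^p+\|q\|_{L^p}^p\le C_L\|q\|^p .
\end{equation}

Now let $n\ge1$ be an integer, and define $r$ and $r(j)$ by $\frac1p+\frac2r=1$ and $\frac1{r(j)}=\frac{1-j/n}p+\frac{j/n}r$. The Gagliardo--Nirenberg inequality reads $\|\nabla^jq\|_{L^{r(j)}}\le C_L\|q\|_{L^p}^{1-j/n}\|\nabla^nq\|_{L^r}^{j/n}$. In $(\nabla^n\bJ(\psi,q),\nabla^nq)$ the term with no extra derivative on $\psi$ vanishes. Hence
\begin{align*}
|(\nabla^n\bJ(\psi,q),\nabla^nq)|&\le C_L\sum_{j=0}^{n-1}\|\nabla^jq\|_{L^{r(j)}}\|\nabla^{n-j}q\|_{L^{r(n-j)}}\|\nabla^nq\|_{L^r}\\
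&\le C_L\|q\|_{L^p}\|\nabla^nq\|_{L^r}^2\le C_L\|q\|_{L^p}\|q\|_{n+1/p}^2 .
\end{align*}
Since $1/p<\theta$, interpolation absorbs this term into the dissipation, up to a multiple of $\|q\|^2$. The contribution of $\cK$ is absorbed in the same way. We also have $\|\nabla^nq\|^{1+\theta/n}\le C\|q\|^{\theta/n}\|q\|_{n+\theta}$. So on any time interval on which $\|q\|_{L^p}\le M$,
\begin{equation}\label{Hn}
\frac d{dt}\|\nabla^nq\|^2+c'\|\nabla^nq\|^{2+2\theta/n}\le C',
\end{equation}
with $c',C'$ depending on $n,L,M$. If the interval starts at $t=0$, this gives $\|\nabla^nq(t)\|^2\le C''(1+t^{-n/\theta})$, with $C''$ independent of $\|\nabla^nq(0)\|$.

Finally, the difference $w=\tilde q-q$ of two solutions satisfies
\[
\partial_tw+\bJ(\tilde\psi,w)+\bJ(Rw,q)=\cL w .
\]
Using $\|\nabla Rw\|_{L^\infty}\le C_L\|w\|_\theta$, we get
\begin{equation}\label{diff}
\frac d{dt}\|w\|^2+\nu\|A^{\theta/2}w\|^2\le C_L(1+\|\nabla q\|^2)\|w\|^2 .
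\end{equation}

Smooth data have local smooth solutions by the usual energy method, and \eqref{G}--\eqref{Hn} make these solutions global. They are bounded in $L^2(0,T;\nV^1)$ in terms of $\|q(0)\|_X$. For $m\ge2$ this follows from \eqref{G}. For $m<2$ it follows from $\nV^1\subset L^p$, \eqref{Lp} and \eqref{Hn} with $n=1$. By \eqref{diff} we may pass to the limit from smooth data to data in $X$. Estimate \eqref{diff} also holds in the class below, where the Jacobians belong to $L^1(0,T;L^2)$, and it gives uniqueness. Interpolation between \eqref{diff} and \eqref{Hn} gives continuity in $X$. We have proved the following.

\begin{theorem}\label{th:wp}
Let $m>1$ and $q^0\in X$. System \eqref{model} has a unique solution $q(t)=S(t)q^0$ that belongs to $C([0,T];\nH)\cap L^2(0,T;\nV^{\max\{1,\theta\}})$ for all $T>0$. For $t>0$ the map $S(t):X\to X$ is continuous, and it sends bounded subsets of $X$ to bounded subsets of every $\nV^n$.
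\end{theorem}

\section{Absorbing sets and attractors}
We remove the term $\mu F$ from \eqref{G} by adding a linear functional of $q_1$. Let $\chi(s)=\min\{1,(2-|s|)_+\}$. For $K\ge1$, to be chosen below, define
\begin{equation}\label{phi}
\varphi(y)=\sum_{l\in\frac{2\pi}L\nZ}\chi(l/K)e^{ily},\qquad h(y)=\int_0^y\big(1-\varphi(s)\big)\,ds .
\end{equation}
The function $h$ is an odd $L$-periodic trigonometric polynomial. Terms of the form $\partial_xf$ are orthogonal to $h$, and
\[
-(J(\psi_1,q_1),h)=(h'\partial_x\psi_1,q_1)=-F-(\varphi\,\partial_x\psi_1,q_1).
\]
Set
\[
V=\tfrac12G+\mu(q_1,h)+\mu^2\|h\|^2,\qquad\text{so that}\qquad\tfrac14G\le V\le G+2\mu^2\|h\|^2 .
\]
By \eqref{model1} and \eqref{G},
\begin{equation}\label{V}
\frac{dV}{dt}+D=-\mu(\varphi\,\partial_x\psi_1,q_1)+\mu\kappa_T(\hat\psi,h)+\mu\nu(A^{(m+1)/2}\psi_1,A^{\theta/2}h).
\end{equation}
By \eqref{coercive}, the sum of the last two terms is at most $\frac14D+C\|h\|_\theta^2$.

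For the first term, we apply Lemma \ref{le:wall} for each $x$ to the odd function $\partial_x\psi_1(x,\cdot)$ and to $q_1(x,\cdot)$, and then use the Cauchy--Schwarz inequality in $x$. With $\omega(K)^2=1+\int_1^Ks^{-2\theta}ds$, this gives
\[
\mu|(\varphi\,\partial_x\psi_1,q_1)|\le CLK^{-\theta-\frac12}\omega(K)\|\partial_x\psi_1\|_{\theta+1}\|q_1\|_\theta\le CLK^{-\theta-\frac12}\omega(K)\,D .
\]
The function $\omega$ is bounded if $\theta>\frac12$, and $\omega(K)\le K^{1/2}$ in all cases. So the right-hand side is at most $\frac14D$ if we take $C_0$ large and
\[
K=C_0L^{2/(2\theta+1)}\quad(\theta>\tfrac12),\qquad K=C_0L^{1/\theta}\quad(\theta\le\tfrac12).
\]

It remains to estimate the profile. From \eqref{phi},
\[
\|h\|_\theta^2\le L^2\sum_{0<|l|\le2K}\frac{(1+l^2)^\theta}{l^2}\le CL^4+CL^3\int_1^{2K}s^{2\theta-2}\,ds .
\]
For $\theta\le\frac12$ this is at most $CL^4+CL^3\log(2K)\le CL^4$. For $\theta>\frac12$ it is at most
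\[
CL^4+CL^3K^{2\theta-1}\le CL^4+CL^{5-4/(2m-1)} .
\]
In both cases $\|h\|_\theta^2\le CL^{2r_m}$. Since $D\ge c(G+\|q\|_\theta^2)$, identity \eqref{V} now yields
\begin{equation}\label{Vfinal}
\frac{dV}{dt}+cV+c\|q\|_\theta^2\le CL^{2r_m}.
\end{equation}

Gronwall's lemma gives $G(t)\le4V(0)e^{-ct}+CL^{2r_m}$. By \eqref{Lp}, every bounded subset of $X$ is then absorbed by one fixed ball of $L^p$. By \eqref{Hn}, it is absorbed by one fixed ball of $\nV^n$, for each $n$. A closed ball of $\nV^2$ is compact in $X$, so \cite[Theorem I.1.1]{T} provides the global attractor. Integrating \eqref{Vfinal} in time, we arrive at our main result.

\begin{theorem}\label{th:att}
Let $m>1$, $\nu>0$, $\kappa_T,\kappa_M\ge0$, $\beta\in\nR$ and $L\ge1$. The semigroup $S(t)$ has a compact connected global attractor $\cA$ in $X$, and $\cA$ is bounded in every $\nV^n$. If $\kappa_T,\kappa_M>0$, then
\begin{equation}\label{size}
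\max_{q\in\cA}\big(\|q\|^2+E\big)+\limsup_{t\to\infty}\ \sup_{q^0\in\cA}\frac1t\int_0^t\|S(s)q^0\|_\theta^2\,ds\le CL^{2r_m},
\end{equation}
where $r_m$ is given by \eqref{exponents} and $C$ is independent of $L$.
\end{theorem}

\section{Upper bound on the dimension of the attractor}
The first variation equation along a trajectory $q$ in $\cA$ is
\[
\partial_t\xi=\cL_q\xi:=\cL\xi-\bJ(\psi,\xi)-\bJ(R\xi,q).
\]
Its solutions satisfy \eqref{diff}. Let $w$ be the difference between another trajectory in $\cA$ and $q$, and let $\xi(0)=w(0)$. Then $w-\xi$ solves the same equation with the force $-\bJ(Rw,w)$. Since $\cA$ is bounded in $\nV^4$,
\[
\|\bJ(Rw,w)\|\le C_L\|w\|_1^2\le C_L\|w\|^{3/2}.
\]
Thus $S(t)$ is uniformly differentiable on $\cA$ in the norm of $\nH$.

We use the Constantin--Foias--Temam theorem in the following form \cite[Theorem V.3.3 and Lemma VI.2.2]{T}. Let $\operatorname{Tr}_N$ be the supremum of $\sum_{j=1}^N(\cL_q\xi_j,\xi_j)$ over smooth families $\xi_1,\dots,\xi_N$ that are orthonormal in $\nH$. If, for some $a_0,b_0>0$ and all $N$,
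\begin{equation}\label{CFT}
\limsup_{t\to\infty}\sup_{q^0\in\cA}\frac1t\int_0^t\operatorname{Tr}_N\,ds\le-a_0N^m+b_0,
\end{equation}
then $\dim_H\cA\le\dim_F\cA\le2+2(2b_0/a_0)^{1/m}$.

Fix such a family and put
\[
\gamma_j=R\xi_j,\qquad T=\sum_j\|A^{\theta/2}\xi_j\|^2,\qquad\tau=1+T/L^2,\qquad\ell=\log(eL\tau).
\]
The $j$-th eigenvalue of $A$ on $\nH$ is at least $cj/L^2$, so
\begin{equation}\label{Weyl}
\tau\ge c(N/L^2)^m .
\end{equation}
By Lemma \ref{le:orth}, and by Bessel's inequality with \eqref{Hinv},
\begin{equation}\label{collective}
\Big\|\sum_j|\nabla\gamma_j|^2\Big\|_{L^\infty}\le C\ell,\qquad\sum_j\|\hat\gamma_j\|^2\le C\sum_\bk\langle\bk\rangle^{-4}\le CL^2 .
\end{equation}
Let $\xi^\flat$ be the part of $\xi$ with $|\bk|\le1$. Since $\sH^{-1}\ge\langle\bk\rangle^{-2}$, the second identity in \eqref{EZ} gives
\[
(\cL\xi_j,\xi_j)\le-\frac\nu2\|A^{\theta/2}\xi_j\|^2+\frac\nu2\|\xi_j^\flat\|^2+\|\nabla\gamma_j\|\|\hat\gamma_j\|+\frac{\kappa_M}4\|\hat\gamma_j\|^2 .
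\]
Also $\sum_j\|\xi_j^\flat\|^2\le CL^2$. Therefore
\begin{equation}\label{trace}
\sum_j(\cL_q\xi_j,\xi_j)\le-\frac\nu2T+CL^2\ell+|I(q)|,\qquad I(f):=\sum_j(\bJ(\gamma_j,f),\xi_j).
\end{equation}

The Cauchy--Schwarz inequality and \eqref{collective} give
\begin{equation}\label{Ia}
|I(f)|\le C(\ell N)^{1/2}\|\nabla f\| .
\end{equation}
For fixed $L$ the norm $\|\nabla q\|$ is bounded on $\cA$. By \eqref{Weyl}, both $\ell$ and $(\ell N)^{1/2}$ are $o(\tau)$ as $\tau\to\infty$. Hence $\operatorname{Tr}_N\le-c_LN^m+C_L$, and the dimension is finite for every $m>1$.

To follow the dependence on $L$, assume $m\ge2$ and $\kappa_T,\kappa_M>0$. For scalar functions,
\[
(J(g,f),\Delta g)=-(J(g,\partial_xf),\partial_xg)-(J(g,\partial_yf),\partial_yg).
\]
The components of $\xi_j$ are $\Delta\gamma_{j,1}-\hat\gamma_j$ and $\Delta\gamma_{j,2}+\hat\gamma_j$. So \eqref{collective} also yields
\begin{equation}\label{Ib}
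|I(f)|\le C\ell\|\nabla^2f\|_{L^1}+C\ell^{1/2}L\|\nabla f\|\le C\ell L\|f\|_2 .
\end{equation}
Let $s=\min\{\theta,2\}\in[1,2]$ and $\Lambda=1+N^{1/2}/L$. We use \eqref{Ib} for the modes of $q$ with $|\bk|\le\Lambda$, and \eqref{Ia} for the others. This gives $|I(q)|\le C\ell L\Lambda^{2-s}\|q\|_s$. By \eqref{Weyl},
\[
\Lambda^{2-s}\le C\tau^\alpha,\qquad\alpha=\frac{2-s}{2m}\le\frac14 .
\]
Put $Y=1+\|q\|_s/L$ and let $0<\varepsilon<\frac14$. Since $\ell\le C_\varepsilon(L\tau)^\varepsilon$, \eqref{trace} and Young's inequality imply
\[
\frac1{L^2}\sum_j(\cL_q\xi_j,\xi_j)\le-\frac\nu2\tau+C_\varepsilon L^\varepsilon\tau^{\alpha+\varepsilon}Y\le-\frac\nu4\tau+C_\varepsilon(L^\varepsilon Y)^{1/(1-\alpha-\varepsilon)} .
\]
The last exponent is at most $2$. By \eqref{size}, the long-time average of $Y^2$ is at most $CL^{2r_m-2}$. Jensen's inequality and \eqref{Weyl} therefore give \eqref{CFT} with
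\[
a_0=cL^{2-2m},\qquad b_0=C_\varepsilon L^{2+(r_m-1+\varepsilon)/(1-\alpha-\varepsilon)} .
\]
Since $m(1-\alpha)=\min\{\frac32(m-1),m\}$, we obtain the following after renaming $\varepsilon$.

\begin{theorem}\label{th:dim}
For every $m>1$, the attractor $\cA$ has finite fractal dimension in $\nH$. If $m\ge2$ and $\kappa_T,\kappa_M>0$, then for every $\varepsilon>0$
\[
\dim_H\cA\le\dim_F\cA\le C_\varepsilon L^{d_m+\varepsilon},
\]
where $d_m$ is given by \eqref{exponents} and $C_\varepsilon$ is independent of $L$.
\end{theorem}

\section{Lower bounds on the size and dimension of the attractor}
In this section $\sigma_*>0$. We construct points of $\cA$ by expanding a solution in powers of a growing mode. Such expansions are familiar from the theory of nonlinear instability \cite{Gr}. What matters here is that the series converges up to amplitude $cL$.

Regard $\sH$ and $\sN$ as Fourier multipliers. Then \eqref{model} becomes
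\[
\partial_t\psi=\sN\psi+\cB(\psi,\psi),\qquad\cB(\psi,\tilde\psi)=-\tfrac12\sH^{-1}\big[\bJ(\psi,\sH\tilde\psi)+\bJ(\tilde\psi,\sH\psi)\big].
\]
Put $\wn\psi=\sum_\bk\langle\bk\rangle^2|\psi_\bk|$. Let $\Sigma_n$, $n\ge1$, be sets of nonzero lattice vectors of length $O(n)$ such that $(\Sigma_j+\Sigma_{j'})\setminus\{0\}\subset\Sigma_{j+j'}$. Let $Y_n$ be the space of real odd pairs with spectrum in $\Sigma_n$.

\begin{lemma}\label{le:series}
Suppose that $|e^{t\sN(\bk)}|\le C_*e^{5\sigma_*t/4}$ for $t\ge0$ and $\bk\in\bigcup_n\Sigma_n$, and that
\begin{equation}\label{bil}
\wn{\cB(\psi,\tilde\psi)}\le\Gamma jj'\wn\psi\wn{\tilde\psi}\qquad(\psi\in Y_j,\ \tilde\psi\in Y_{j'}).
\end{equation}
Put $\Gamma_*=8C_*\Gamma/\sigma_*$. Let $\psi^{(1)}(t)\in Y_1$ solve the linear equation, with $\wn{\psi^{(1)}(t)}\le\epsilon e^{3\sigma_*t/4}$ for $t\le0$ and $\epsilon\le1/(8\Gamma_*)$. Then there is $\psi^0$ with $-\sH\psi^0\in\cA$ and
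\[
\wn{\psi^0-\psi^{(1)}(0)}\le8\Gamma_*\epsilon^2 .
\]
\end{lemma}

\begin{proof}
For $n\ge2$ and $t\le0$ define
\[
\psi^{(n)}(t)=\int_{-\infty}^te^{(t-s)\sN}\sum_{j=1}^{n-1}\cB\big(\psi^{(j)}(s),\psi^{(n-j)}(s)\big)\,ds\in Y_n .
\]
Let $a_n=n\sup_{t\le0}e^{-3n\sigma_*t/4}\wn{\psi^{(n)}(t)}$. Since $\frac34n-\frac54\ge\frac n8$ for $n\ge2$, the time integral gains a factor $8/(n\sigma_*)$. Hence
\[
a_n\le\Gamma_*\sum_{j=1}^{n-1}a_ja_{n-j}.
\]
Comparison with the Catalan numbers gives $a_n\le\epsilon(4\Gamma_*\epsilon)^{n-1}\le2^{1-n}\epsilon$. The spectrum of $\psi^{(n)}$ has radius $O(n)$. So $\psi=\sum_n\psi^{(n)}$ converges in every Sobolev norm, uniformly for $t\le0$, and it solves \eqref{model}.

Put $\psi^0=\psi(0)$. Then $q(0)=S(t)q(-t)$ for all $t>0$, and the points $q(-t)$ form a bounded subset of $X$. Thus $q(0)\in\cA$. Finally, $\sum_{n\ge2}a_n\le8\Gamma_*\epsilon^2$.
\end{proof}

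By Lemma \ref{le:lin}(i) there is $k_*>0$ with $\sigma(k_*,0)>\frac34\sigma_*$. Let $k_L$ be a point of $\frac{2\pi}L\nZ$ nearest to $k_*$, and put $\bk_L=(k_L,2\pi/L)$. For large $L$ we have $k_*/2\le k_L\le2k_*$ and $\sigma(\bk_L)\ge\frac34\sigma_*$. Take
\[
\Sigma_n=\Big\{\bk\in k_L\nZ\times\tfrac{2\pi}L\nZ:\ \bk\ne0,\ |k_1|\le nk_L,\ |k_2|\le2\pi n/L\Big\}.
\]
By Lemma \ref{le:lin}(ii), the constant $C_*$ is independent of $L$.

We claim that \eqref{bil} holds with $\Gamma=C/L$. Consider the modes $\psi_\ba$ and $\tilde\psi_\bb$, where $\ba\in\Sigma_j$, $\bb\in\Sigma_{j'}$ and $\bk=\ba+\bb\ne0$. The Jacobians carry the factor $\ba\times\bb=a_1b_2-a_2b_1$, and $|\ba\times\bb|\le Cjj'/L$. If $k_1\ne0$ or $|\bk|\ge1$, then $\langle\bk\rangle^2|\sH^{-1}(\bk)|\le C$. In that case the contribution to $\wn{\cB}$ is at most
\begin{equation}\label{contrib}
CL^{-1}jj'\langle\ba\rangle^2\langle\bb\rangle^2|\psi_\ba||\tilde\psi_\bb| .
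\end{equation}
By \eqref{Hinv}, the same bound holds for the $\Pi$-component for every $\bk$.

There remains the $(I-\Pi)$-component when $k_1=0$ and $|\bk|<1$. Here there is a cancellation. Because $\Pi$ is symmetric, the sum of the two components of $\bJ(\psi,\sH\tilde\psi)+\bJ(\tilde\psi,\sH\psi)$ has the coefficient
\[
-(\ba\times\bb)\big(|\bb|^2-|\ba|^2\big)\,\psi_\ba\cdot\tilde\psi_\bb=-k_2^2\,a_1(b_2-a_2)\,\psi_\ba\cdot\tilde\psi_\bb ,
\]
where we used $b_1=-a_1$. The factor $k_2^2$ cancels the factor $|\bk|^{-2}$ in \eqref{Hinv}. Moreover,
\[
|a_1||b_2-a_2|\le C\min\{j,j'\}(j+j')/L\le Cjj'/L .
\]
So \eqref{contrib} holds again, and the claim follows.

Let $\sN(\bk_L)\zeta=z\zeta$, with $\operatorname{Re}z=\sigma(\bk_L)$ and $\langle\bk_L\rangle^2|\zeta|=1$. As $\sN$ is even in $k_2$, the function
\[
\psi^{(1)}=\epsilon\operatorname{Re}\big(e^{zt+ik_Lx}\zeta\big)\sin(2\pi y/L)
\]
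solves the linear equation, and $\wn{\psi^{(1)}(t)}=\epsilon e^{t\operatorname{Re}z}$. Take $\epsilon=1/(64\Gamma_*)\ge cL$. Lemma \ref{le:series} gives
\[
\langle\bk_L\rangle^2|\psi^0_{\bk_L}|\ge\epsilon/4-8\Gamma_*\epsilon^2=\epsilon/8 .
\]
Hence the point $q^0=-\sH\psi^0$ of $\cA$ satisfies $\|q^0\|\ge L|\bk_L|^2|\psi^0_{\bk_L}|\ge cL^2$.

For the dimension, choose a closed disk $U\subset\{k_1>0,\,k_2>0\}$ near $(k_*,0)$ on which $\sigma\ge\frac34\sigma_*$. For large $L$ it contains $n_L\ge cL^2$ lattice points. For each of them choose an eigenpair $(z_\bk,\zeta_\bk)$ of $\sN(\bk)$ with $\operatorname{Re}z_\bk=\sigma(\bk)$, and set
\[
\psi^{(1)}=\sum_{\bk\in U}u_\bk\operatorname{Re}\big(e^{z_\bk t+ik_1x}\zeta_\bk\big)\sin(k_2y),\qquad u=(u_\bk)\in\nR^{n_L}.
\]
Let $\Sigma_n$ now consist of all nonzero lattice vectors with $|\bk|\le n\max_{\bk'\in U}|\bk'|$. The hypotheses of Lemma \ref{le:series} hold for small $u$, with constants that depend on $L$. In its proof, $\psi^{(n)}(0)$ is a homogeneous polynomial of degree $n$ in $u$, of norm at most $(C_L|u|)^n$. So the map $u\mapsto-\sH\psi^0\in\nH$ is real analytic near $0$, with injective differential at $0$. Therefore $\cA$ contains an embedded ball of dimension $n_L$. This proves the next theorem.

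\begin{theorem}\label{th:low}
Let $m>1$ and $\sigma_*>0$. There are $c>0$ and $L_0$ such that, for $L\ge L_0$,
\[
\max_{q\in\cA}\|q\|\ge cL^2,\qquad\dim_H\cA\ge cL^2 .
\]
If in addition $\kappa_T,\kappa_M>0$ and $m\le5/2$, then $cL^2\le\max_{q\in\cA}\|q\|\le CL^2$.
\end{theorem}

\section{Existence of an inertial manifold}
In this section $\theta>5/4$, $L$ is fixed, and constants may depend on $L$. We index the Fourier modes by $n\in\nZ^2\setminus\{0\}$, where $\bk=2\pi n/L$.

As is customary, we first modify the equation outside an absorbing set. We use Kostianko's mode-by-mode cut-off \cite{Ko}. By section 5 there is $\rho$ such that the set
\[
\mathcal O=\{q\in\nH:\ |q_n|\le\rho|n|^{-5}\text{ for all }n\}
\]
is absorbing. Let $W(q)_n$ be the point nearest to $q_n$ in the closed ball of radius $\rho|n|^{-5}$ about the origin of $\mathbb C^2$. Then $W$ maps $\nH$ into $\mathcal O$, it is the identity on $\mathcal O$, and $|W(q)_n-W(\tilde q)_n|\le|q_n-\tilde q_n|$. The prepared equation is
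\begin{equation}\label{prep}
\partial_tq+\mathsf Mq=\cG(q),\qquad\mathsf M=\nu A^\theta+\sP_1\partial_x,\qquad\cG(q)=\cK q-\bJ(RW(q),W(q)).
\end{equation}
By \eqref{K} it coincides with \eqref{model} on $\mathcal O$.

Let $v=q-\tilde q$, and let $\delta J$ be the difference of the corresponding Jacobian terms in \eqref{prep}. Since $W$ has mean zero and takes values in $\mathcal O$, bilinearity gives
\begin{equation}\label{dJ}
|(\delta J)_n|\le C\sum_{n'\ne n}|n-n'|^{-4}|n'||v_{n'}| .
\end{equation}
In particular $\cG$ is globally Lipschitz from $\nV^{\theta'}$ to $\nV^{-\theta}$, where $\theta'=\max\{1,\theta-2\}<\theta$. Hence \eqref{prep} is globally well posed in $\nH$, with solutions in $C([0,T];\nH)\cap L^2(0,T;\nV^\theta)$.

Fix $\eta$ with $\max\{0,3-2\theta\}<\eta<\frac12$. This is where we need $\theta>5/4$. Let $g\ge1$, and let $\lambda$ be one of the large numbers provided by Lemma \ref{le:lat}. With $\nu'=\nu(2\pi/L)^{2\theta}$, put
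\[
\alpha=\nu'\lambda^\theta,\qquad\mu_n=\big|\nu'|n|^{2\theta}-\alpha\big|,\qquad\|v\|_\pm^2=L^2\sum_n\mu_n^{\pm1}|v_n|^2 .
\]
These norms are equivalent to those of $\nV^{\pm\theta}$. Writing $d(n)=\big||n|^2-\lambda\big|\ge g$, we have
\begin{equation}\label{mu}
\mu_n\ge\nu'd(n)\max\{|n|^2,\lambda\}^{\theta-1}.
\end{equation}
The symbol of $\cK$ is thus bounded by $C|n|^{2\theta-2}\le C\mu_n/g$. We fix $g$ so large that $\|\cK v\|_-\le\frac14\|v\|_+$, whatever the choice of $\lambda$.

Let $n\neq n'$. If $|n'|^2\le2\lambda$, then \eqref{mu} and Lemma \ref{le:lat} give
\[
\frac{|n'|^2}{\mu_n\mu_{n'}}\le C\lambda^{3-2\theta-\eta}|n-n'|^3 .
\]
If $|n'|^2>2\lambda$, then $\mu_{n'}\ge c|n'|^{2\theta}$ and $\mu_n\ge c$, so the same quotient is at most $C\lambda^{1-\theta}$. By \eqref{dJ}, there is therefore $\delta>0$ such that
\[
\mu_n^{-1/2}|(\delta J)_n|\le C\lambda^{-\delta}\sum_{n'\ne n}|n-n'|^{-5/2}\mu_{n'}^{1/2}|v_{n'}| .
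\]
The kernel $|n|^{-5/2}$ is summable on $\nZ^2\setminus\{0\}$. Taking $\lambda$ large and applying Young's convolution inequality, we conclude that
\begin{equation}\label{half}
\|\cG(q)-\cG(\tilde q)\|_-\le\tfrac12\|q-\tilde q\|_+ .
\end{equation}

We finish with the Lyapunov--Perron method in weighted $L^2$ spaces, following Miklav\v ci\v c \cite{Mi}. Let $P$ be the projection on the modes with $|n|^2<\lambda$, and let $Q=I-P$. For an interval $I$, let $\mathcal X_\pm(I)$ be the space with norm $(\int_Ie^{2\alpha t}\|v(t)\|_\pm^2\,dt)^{1/2}$. For $f\in\mathcal X_-(\nR)$, the equation $v'+\mathsf Mv=f$ has the solution
\[
\cT f(t)=\int_{-\infty}^te^{-(t-s)\mathsf M}Qf(s)\,ds-\int_t^\infty e^{-(t-s)\mathsf M}Pf(s)\,ds .
\]
The operator $\mathsf M$ is diagonal, and its eigenvalues have real parts $\nu'|n|^{2\theta}$. After multiplication by $e^{\alpha t}$, the operator $\cT$ acts on the $n$-th mode by convolution with a kernel of modulus $e^{-\mu_n|t|}$ supported on a half-line. Hence
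\begin{equation}\label{T}
\|\cT f\|_{\mathcal X_+}\le\|f\|_{\mathcal X_-},\qquad\sup_te^{\alpha t}\|\cT f(t)\|\le\|f\|_{\mathcal X_-}.
\end{equation}

Let $\mathcal M$ be the set of values $q(0)$ of solutions of \eqref{prep} on $\nR_-=(-\infty,0]$ that belong to $\mathcal X_+(\nR_-)$. Such a solution with $Pq(0)=p$ is the same thing as a fixed point in $\mathcal X_+(\nR_-)$ of
\[
q\mapsto e^{-t\mathsf M}p+\cT\big(\mathbf 1_{t<0}\,\cG(q)\big).
\]
By \eqref{half}, \eqref{T} and $\cG(0)=0$, this map is a contraction, and its fixed point is Lipschitz in $p$. The second estimate in \eqref{T} shows that $\Phi(p)=Qq(0)$ is Lipschitz as well. So $\mathcal M$ is the graph of $\Phi:P\nH\to Q\nH$. It is invariant by its definition. It contains $\cA$, because trajectories in $\cA$ stay in $\mathcal O$ and are bounded in $\nV^\theta$, and $\alpha>0$.

Now let $q$ be any solution of \eqref{prep} for $t\ge0$. Let $\vartheta(t)$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Consider
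\[
v=\cT\big(\cG(\vartheta q+v)-\vartheta\cG(q)-\vartheta'q\big).
\]
For $v=0$ the argument of $\cT$ is supported in $[0,1]$ and belongs to $\mathcal X_-(\nR)$. So the contraction principle gives a solution $v\in\mathcal X_+(\nR)$, and $\|v(t)\|\le Ce^{-\alpha t}$ by \eqref{T}. The function $\tilde q=\vartheta q+v$ solves \eqref{prep} on $\nR$ and belongs to $\mathcal X_+(\nR_-)$. Thus $\tilde q$ lies on $\mathcal M$, and $\tilde q-q=v$ for $t\ge1$. Every solution of \eqref{model} eventually solves \eqref{prep}, so we have proved the following.

\begin{theorem}\label{th:im}
Let $m>9/4$. The prepared equation \eqref{prep}, which agrees with \eqref{model} on an absorbing set, has an inertial manifold $\mathcal M\subset\nH$. This manifold is an invariant Lipschitz graph over finitely many Fourier modes, and it contains $\cA$. Every odd solution of \eqref{model} approaches a trajectory on $\mathcal M$ at an exponential rate.
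\end{theorem}

\begin{remark}\label{re:ns}
Apart from the existence of $\mathcal O$, the proof uses neither the symmetry nor the two-layer structure. It applies to the vorticity equation $\partial_tq+J(\Delta^{-1}q,q)+\nu A^\theta q=f$ on the square torus, with $\theta>5/4$ and a smooth, time-independent, mean-zero force $f$. The set $\mathcal O$ is then given by the enstrophy estimate and the argument for \eqref{Hn}. The only other change is that $\cG(0)=f$, which belongs to $\mathcal X_-(\nR_-)$. For smooth forces this lowers the exponent $17/12$ of \cite{Guo}, where $f$ is allowed to be much rougher.
\end{remark}

\section{Appendix: three auxiliary lemmas}
In the first lemma, the norms are those of $L$-periodic functions of one variable. Thus $\|f\|_s^2=L\sum_a(1+a^2)^s|f_a|^2$, with $a\in\frac{2\pi}L\nZ$.

\begin{lemma}\label{le:wall}
Let $\theta>0$ and $K,L\ge1$. Let $\varphi$ be given by \eqref{phi}, and let $\omega(K)^2=1+\int_1^Ks^{-2\theta}ds$. If $f$ is odd, then for every $g$
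\[
\Big|\int_{-L/2}^{L/2}\varphi fg\,dy\Big|\le C(\theta)\,LK^{-\theta-\frac12}\omega(K)\|f\|_{\theta+1}\|g\|_\theta .
\]
\end{lemma}

\begin{proof}
Normalize $\|f\|_{\theta+1}=\|g\|_\theta=1$. The Cauchy--Schwarz inequality gives
\begin{gather*}
\sum_{|a|\le K/2}\big(|a||f_a|+|g_a|\big)\le C\omega(K),\\
\sum_{K/2<|a|\le3K}\big(K|f_a|+|g_a|\big)\le CK^{\frac12-\theta}.
\end{gather*}
Write $f=f^\flat+f^\sharp$, where $f^\flat$ contains the frequencies $|a|\le K/2$, and split $g$ in the same way. Since $f$ is odd, $\sum_{|a|\le K/2}f_a=0$. Hence
\[
\int\varphi f^\flat g\,dy=L\sum_{|a|\le K/2}\sum_b\Big[\chi\Big(\frac{a+b}K\Big)-\chi\Big(\frac bK\Big)\Big]f_ag_b .
\]
The bracket is at most $|a|/K$ in modulus, and it vanishes unless $K/2<|b|\le3K$. So this term is bounded by $CLK^{-1}\omega(K)K^{\frac12-\theta}$.

In $\int\varphi f^\sharp g^\flat\,dy=L\sum\chi(\frac{a+b}K)f_ag_b$, only frequencies with $K/2<|a|\le3K$ and $|b|\le K/2$ occur. This term is bounded by $CLK^{-\frac12-\theta}\omega(K)$.

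Finally $\|\varphi\|_{L^\infty}\le CLK$, so
\[
\Big|\int\varphi f^\sharp g^\sharp\,dy\Big|\le CLK\cdot K^{-\theta-1}K^{-\theta}=CLK^{-2\theta}.
\]
This is sufficient, because $K^{\frac12-\theta}\le\omega(K)$.
\end{proof}

The second lemma is a variant of Constantin's collective $L^\infty$ estimate \cite{Co}.

\begin{lemma}\label{le:orth}
Let $\xi_1,\dots,\xi_N\in\nV^\theta$ be orthonormal in $\nH$, and let $T=\sum_j\|A^{\theta/2}\xi_j\|^2$. Then
\[
\Big\|\sum_j|\nabla R\xi_j|^2\Big\|_{L^\infty}\le C(\theta)\log\big(eL(1+T/L^2)\big).
\]
\end{lemma}

\begin{proof}
The symbol of $\nabla R$ is bounded by $|\bk|^{-1}$. Split the frequencies at $\Lambda\ge1$. At a given point, each component of the low-frequency part of $\nabla R\xi$ is a linear functional of $\xi$, with squared norm at most $CL^{-2}\sum_{|\bk|\le\Lambda}|\bk|^{-2}\le C\log(eL\Lambda)$. By Bessel's inequality, the low frequencies contribute at most $C\log(eL\Lambda)$ to the sum. By the Cauchy--Schwarz inequality, the high frequencies contribute at most
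\[
CTL^{-2}\sum_{|\bk|>\Lambda}|\bk|^{-2-2\theta}\le CT\Lambda^{-2\theta}.
\]
Take $\Lambda=(1+T)^{1/(2\theta)}$ and use $1+T\le L^2(1+T/L^2)$.
\end{proof}

The last lemma selects the spectral cut by a counting argument, as in \cite{MS,Guo}.

\begin{lemma}\label{le:lat}
Let $g\ge1$ and $0<\eta<\frac12$. There are arbitrarily large real numbers $\lambda$ for which $d(n)=\big||n|^2-\lambda\big|$ satisfies
\[
d(n)\ge g,\qquad d(n)\,d(n')\ge\lambda^\eta|n-n'|^{-3}\qquad\text{for all }n\ne n'\text{ in }\nZ^2 .
\]
\end{lemma}

\begin{proof}
We show that the excluded $\lambda\in[\Lambda,2\Lambda]$ form a set of measure $o(\Lambda)$. By Landau's theorem \cite{La}, only $O(x/\sqrt{\log x})$ integers up to $x$ are sums of two squares. So the first condition fails on a set of measure $o(\Lambda)$.

Suppose that the first condition holds and that the second fails for $n$ and $n'=n+j$. Put $G_j=(2\Lambda)^\eta|j|^{-3}$. Then $1\le d(n)d(n')<G_j$, and $|n|^2,|n'|^2\le3\Lambda$ if $\Lambda$ is large. Let $t=|n'|^2-|n|^2=2n\cdot j+|j|^2$, an integer with $|t|\le3\Lambda$.

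If $t\ne0$, one of $d(n),d(n')$ is at least $|t|/2$, so the other is less than $2G_j/|t|$. If $t=0$, then $d(n)<G_j^{1/2}\le G_j$. In either case the pair $n,n'$ excludes a set of measure at most $CG_j/(1+|t|)$. For given $j$ and $t$, the point $n$ lies on a fixed line, so there are at most $C\Lambda^{1/2}$ choices of $n$. The total measure is at most
\[
C\Lambda^{1/2}\sum_{j\ne0}G_j\sum_{|t|\le3\Lambda}\frac1{1+|t|}\le C\Lambda^{\frac12+\eta}\log\Lambda=o(\Lambda).\qedhere
\]
\end{proof}

\end{document}
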